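\documentclass[prd,preprint,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\G{\Gamma}
\def\Gb{\overline{\Gamma}{}^{(1)}}
\def\dx{\int\!\mathrm{d}^4x\,}
\def\cF{{\cal F}}
\def\cM{{\cal M}}
\def\cG{{\cal G}}
\def\cI{{\cal I}}
\def\cA{{\cal A}}
\def\cK{{\cal K}}
\def\hF{\hat F}
\def\hd{\hat\delta}
\def\Tr{\mathrm{Tr}\,}
\def\tr{\mathrm{tr}\,}

\begin{document}

\title{Off-shell renormalization of gauge effective field theories.\\
Generalized field redefinitions and $\beta$ functions in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We obtain in closed form the one-loop generalized field redefinitions, and hence all gauge-variant, ghost and antifield counterterms, of effective gauge theories in $R_\xi$ gauges. The result holds for any compact gauge group, with scalars and fermions, and for any number of insertions of operators built from the matter fields, the first covariant derivatives of the scalars and the field strengths. It covers the full dimension 6 Standard Model Effective Field Theory in the broken phase. For the Abelian Higgs-Kibble model with arbitrary potential and kinetic functions we also give the complete off-shell divergence and the $\beta$ functions at every operator dimension.
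\end{abstract}

\maketitle

\section{Introduction}

An effective field theory (EFT) with an anomaly-free gauge group is renormalizable in the sense of Gomis and Weinberg~\cite{GW}. At one loop, the ultraviolet (UV) divergent part of its one-particle irreducible (1PI) functional has the form
\begin{align}
\Gb=\cI+{\cal S}_0(Y),
\label{split}
\end{align}
where $\cI$ is gauge invariant and ${\cal S}_0$ is the linearized Slavnov-Taylor operator. The functional $Y$ generates the generalized field redefinitions (GFRs), which in an EFT are non-linear and even non-polynomial. Both terms are needed to make off-shell Green's functions finite, and therefore to subtract the subdivergences at the next order.

Much is known about the first term. There are one-loop master formulae for bosonic theories~\cite{Buchalla,HJM}, background gauge divergences for the general EFT up to dimension 6~\cite{FOS,MN}, and two-loop renormalization group equations~\cite{GN,BFT}. Such results are sufficient for the running of the physical couplings, but they do not provide $Y$ in the ordinary $R_\xi$ gauges.

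The second term has been computed case by case. In power-counting renormalizable theories it reduces to rescalings of the fields and a shift of the vacuum expectation value (vev)~\cite{SSV,Lew}. Gauge-variant operators have been constructed for single insertions in QCD, see {\it e.g.}~\cite{CMS,FH}, and recently for the bosonic Standard Model EFT (SMEFT) at order $1/\Lambda^2$, as part of a two-loop calculation~\cite{nuis}. For a spontaneously broken EFT with multiple insertions, the closest work is that of Binosi and Quadri~\cite{BQ12,BQ3}, see also~\cite{Q}. In~\cite{BQ3} they renormalized the Abelian Higgs-Kibble (HK) model with its parity-preserving dimension 6 operators. They found the first Taylor coefficients of $Y$ in the Landau and Feynman gauges and the terms of $\cI$ up to dimension 6, and named the SMEFT as the next step.

Here we determine $Y$ exactly, for any compact gauge group, any $R_\xi$ gauge and a class of actions that contains the complete dimension 6 SMEFT together with infinitely many higher operators. No expansion in the fields or in the couplings is made. The action enters $Y$ through a single algebraic object, the angular average of the large-momentum propagator. The same formula converts a one-loop background gauge calculation into the full set of counterterms of the $R_\xi$ gauge. For the HK model we use it to find both terms of Eq.~(\ref{split}) at all operator dimensions.

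Our starting point is standard: a Ward identity makes the gauge dependence of the one-loop functional proportional to the equations of motion~\cite{DKN,BV}. Treating the gauge-fixing parameters as covariant spurions is also a known device, see~\cite{SSV}. What we add is that, for the actions considered, the resulting traces can be evaluated and integrated exactly, and that the antifield sector can be obtained in the same way.

Sect.~\ref{sec.not} specifies the theories. The main result is stated and proved in Sect.~\ref{sec.div}, and applied to the SMEFT and the HK model in Sect.~\ref{sec.gfr}. The gauge invariant divergences of the HK model are given in Sect.~\ref{sec.gi} and its $\beta$ functions in Sect.~\ref{sec.beta}; Sect.~\ref{sec.concl} concludes. The Appendices contain the functional identities (\ref{app.id}), a coincidence limit of the ghost propagators (\ref{app.prop}), the HK fluctuation operator (\ref{app.fl}) and the on-shell reduction (\ref{app.red}).

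\section{Notations and conventions}\label{sec.not}

We work in Euclidean space and in $4-\epsilon$ dimensions. A bar denotes the UV pole, whose residue is evaluated in four dimensions, so that evanescent terms are dropped. We set
\begin{align}
\ell=\frac{1}{16\pi^2\epsilon}.
\end{align}
All functionals are formal power series around the vacuum.

The fields are $\Phi^i=(\phi^I,\psi,A^A_\mu)$. The scalars $\phi^I$ are real, with vev $v^I$, and $\psi$ collects the fermions and their conjugates. The generators $T_A$ are anti-Hermitian and include the gauge couplings. They obey $[T_A,T_B]=f_{ABC}T_C$ with $f$ totally antisymmetric, and $(T_A)_{BC}=f_{BAC}$ in the adjoint. For $\alpha$ in the Lie algebra and $X$ in any representation we write $\alpha X=\alpha^AT_AX$. With $D_\mu=\partial_\mu-A_\mu$, a gauge transformation reads
\begin{align}
\delta\Phi=R\alpha=(\alpha\phi,\ \alpha\psi,\ D_\mu\alpha).
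\end{align}

We consider any gauge and Lorentz invariant action of the form
\begin{align}
S=\dx\big[{\cal L}(\phi,\psi,D_\mu\phi,F_{\mu\nu})+k_\mu(\phi,\psi)\,D_\mu\psi\big],
\label{class}
\end{align}
whose kinetic terms are non-degenerate at the vacuum. The functions ${\cal L}$ and $k_\mu$ are otherwise arbitrary and need not preserve parity. After an integration by parts in $Q_{H\square}$, every operator of the Warsaw basis~\cite{Warsaw} is of this form. So is the physical basis of the general dimension 6 EFT~\cite{FOS}, and so are higher operators such as $F^4$ or $\phi^n(D\phi)^4$.

The tree-level vertex functional is
\begin{align}
\G^{(0)}&=S+\dx\Big[\frac12\xi^{AB}b_Ab_B+ib_A\cF^A+\bar\omega_A\,s\cF^A+\Phi^*_i\,s\Phi^i+\omega^*_A\,s\omega^A\Big],\nonumber\\
\cF^A&=-\partial_\mu A^A_\mu+m^A_I(\phi-v)^I,
\label{tree}
\end{align}
with BRST transformations $s\Phi=R\omega$, $s\omega=\frac12[\omega,\omega]$, $s\bar\omega=-ib$, $sb=0$. Here $\xi$ is any constant positive symmetric matrix and $m$ any constant matrix. The 't~Hooft gauges have $m^A=\xi^{AB}T_Bv$, and the Landau gauge is their limit $\xi\to0$. The antighost term can be absorbed in the shifted antifields
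\begin{align}
\tilde\Phi^*=(\phi^*_I+\bar\omega_Am^A_I,\ \psi^*,\ A^*_{A\mu}+\partial_\mu\bar\omega_A).
\end{align}

Let $\zeta=(\eta,\delta\psi,a_\mu)$ be the fluctuation of $\Phi$, and split the Hessian of $S$ into bosonic (b) and fermionic (f) blocks. By Eq.~(\ref{class}), the bb block has at most two derivatives and the other blocks at most one. Keep only these highest terms, evaluate their coefficients at a point $x$, replace $\partial_\mu\to ip_\mu$ and restrict $a_\mu$ to be transverse. This gives finite matrices $H_{\rm bb}$, $H_{\rm fb}$ and $H_{\rm ff}$. The first and the last are invertible at the vacuum, and hence as power series. We define
\begin{align}
\cG_{\rm bb}(x)&=\big\langle H_{\rm bb}^{-1}\big\rangle_{S^3};&
\cG_{\rm fb}(x)&=-\big\langle H_{\rm ff}^{-1}H_{\rm fb}H_{\rm bb}^{-1}\big\rangle_{S^3},
\label{calG}
\end{align}
where the average is over $|p|=1$ and $H_{\rm bb}^{-1}$ is extended by zero on longitudinal vectors. The entries $\cG^{ij}$ are gauge covariant functions of $\phi,\psi,D_\mu\phi$ and $F_{\mu\nu}$ at $x$.

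\section{One-loop UV divergences}\label{sec.div}

Introduce the adjoint matrix
\begin{align}
u_\mu^{AB}=f_{ABC}A^C_\mu,
\label{u}
\end{align}
and the even derivation $\Delta$ defined by
\begin{subequations}\label{Delta}
\begin{align}
\Delta\Phi^i&=2\ell\,(T_A)^i{}_j\big(\cG^{j,J}m^A_J+\cG^{j,B\nu}u^{AB}_\nu\big)+\Delta_\xi\Phi^i,\\
\Delta\omega&=-\ell\,\xi^{AB}T_AT_B\,\omega,
\end{align}
where
\begin{align}
\Delta_\xi(\phi,\psi)&=-\ell\,\xi^{AB}T_AT_B(\phi,\psi);&
\Delta_\xi A^A_\mu&=\frac{\ell}{2}f_{ABC}(u_\mu\xi)^{BC}.
\end{align}
\end{subequations}

\begin{theorem}\label{thm}
For every action~(\ref{class}) and every gauge~(\ref{tree}),
\begin{align}
\Gb=\cI[\Phi]+\Delta S+\dx\Big(\tilde\Phi^*_i\,[\Delta,s]\Phi^i+\omega^*_A\,[\Delta,s]\omega^A\Big),
\label{main}
\end{align}
where $\cI$ is local, gauge invariant and independent of $\xi$ and $m$. It is the divergence in the background Landau gauge $D_\mu a_\mu=0$.
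\end{theorem}

Eq.~(\ref{main}) is Eq.~(\ref{split}) with
\begin{align}
Y=\dx\big(\tilde\phi^*\Delta\phi+\tilde A^*\Delta A-\psi^*\Delta\psi-\omega^*\Delta\omega\big).
\end{align}
All one-loop divergences are thus removed by the counterterm $-\cI$ and by the canonical transformation induced by $\Phi\to\Phi-\Delta\Phi$, $\omega\to\omega-\Delta\omega$.

Three consequences hold to all orders in the higher dimensional couplings. The divergences are affine functions of $\xi$ and $m$. The ghost is redefined linearly, with the same coefficient as in the renormalizable theory. Finally, interactions without derivatives, such as potentials, Yukawa functions and four-fermion operators, never enter the GFRs.

The rest of this section proves the theorem.

\subsection{Power counting}

We first enlarge the family of gauges. At fixed $\Phi$ let
\begin{align}
\cF\zeta&=-D_\mu a_\mu+u_\mu a_\mu+m\eta;&
\cM&=\cF R=-D^2+u_\mu D_\mu+m\,T\phi,
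\label{family}
\end{align}
where $u_\mu$, $m$ and $\xi>0$ are now arbitrary $x$-dependent matrices. With $H$ the full Hessian of $S$, set
\begin{align}
\G(u,m,\xi)&=\frac12\,\mathrm{STr}\ln G^{-1}-\Tr\ln\cM;&
G^{-1}&=H+\cF^T\xi^{-1}\cF .
\label{oneloop}
\end{align}
Brackets $\langle\cdots\rangle$ will denote Gaussian averages with $\langle\zeta\zeta^T\rangle=G$. For the choice~(\ref{u}) one has $\cF\zeta=-\partial_\mu a_\mu+m\eta$. With constant $m$ and $\xi$, Eq.~(\ref{oneloop}) is then the one-loop 1PI functional of Eq.~(\ref{tree}) at zero ghosts and antifields. Covariant choices of $u,m,\xi$ give background gauges.

We say that an operator has order $n$ if each term of its expansion in the external fields grows at most like $p^n$ at large loop momentum. An operator of order $n\le-5$ has no pole at coincident points. If $n=-4$, the pole is $2\ell$ times the angular average of the leading term. In that term the external fields may be taken constant, since each external momentum lowers the degree of divergence.

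The ghost propagator $\cM^{-1}$ has leading term $1/p^2$. Block inversion of $G^{-1}$ shows that $G_{\rm ff}$ has order $-1$, while $G_{\rm bb}$ and $G_{\rm fb}$ have order $-2$. Indeed, eliminating the fermions changes the bb block only by an operator of order one. Derivatives of $a_\mu$ enter $S$ only through the field strength, so the highest terms of $H$ annihilate longitudinal vectors. The leading terms are therefore
\begin{align}
G_{\rm bb}&\simeq H_{\rm bb}^{-1}+\xi\,\frac{p_\mu p_\nu}{p^4};&
G_{\rm fb}&\simeq-H_{\rm ff}^{-1}H_{\rm fb}H_{\rm bb}^{-1}.
\label{lead}
\end{align}
This is the only place where the form~(\ref{class}) of the action is used.

\subsection{The sector without antifields}

Write $E\cdot\delta\Phi$ for the first variation of $S$, and define the order zero operator $W$ by $\zeta^TW\alpha=E\cdot(\alpha\zeta)$. For an adjoint matrix $N(x)$, let $\langle\alpha(x)\beta(x')^T\rangle_N$ denote the kernel of $\cM^{-1}N\cM^{-T}$. The Ward identities of Appendix~\ref{app.id} give the exact variation
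\begin{align}
\delta\G=E\cdot\big\langle(\cM^{-1}\delta\cF\zeta)\,\zeta\big\rangle
-\frac12E\cdot\langle\alpha\,R\beta\rangle_{\delta\xi}
-\frac12\Tr\big[\delta\xi\,\cM^{-T}W^TGW\cM^{-1}\big].
\label{var}
\end{align}

The last term has order at most $-5$ and is finite.

In the first term, $\delta\cF\zeta=\delta u_\mu a_\mu+\delta m\,\eta$ is bosonic and has no derivatives, so the order is $-4$. Eq.~(\ref{lead}) and $\langle p_\mu p_\nu\rangle_{S^3}=\delta_{\mu\nu}/4$ give the pole
$2\ell\,(T_A)^i{}_j(\cG^{j,J}\delta m^A_J+\cG^{j,B\nu}\delta u^{AB}_\nu)$,
plus $\frac\ell2f_{ABC}(\delta u_\mu\xi)^{BC}$ for the gauge field. Regarding Eq.~(\ref{Delta}) as a function of independent $u,m,\xi$, this is
\begin{align}
\overline{\big\langle(\cM^{-1}\delta\cF\zeta)\,\zeta\big\rangle}=\delta_{u,m}(\Delta\Phi).
\label{pole1}
\end{align}

For the second term we show in Appendix~\ref{app.prop} that, for any $N$,
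\begin{align}
\overline{\langle\alpha\,R\beta\rangle}_N&=R\gamma_N-\Delta_{N+N^T}\Phi;&
\gamma_N^A&=\ell f_{ABC}N^{BC}.
\label{pole2}
\end{align}
Since $\delta\xi$ is symmetric, $\gamma_{\delta\xi}=0$ and the second term contributes $E\cdot\Delta_{\delta\xi}\Phi$.

Adding up, $\delta\overline\G=\delta(E\cdot\Delta\Phi)$. The set of gauges is convex, so
\begin{align}
\overline\G(u,m,\xi)=\cI+E\cdot\Delta\Phi(u,m,\xi),
\label{allgauges}
\end{align}
with $\cI$ independent of $u,m,\xi$. At $u=m=0$, $\xi=1$ both $\overline\G$ and $E\cdot\Delta\Phi$ are local and gauge invariant, and hence so is $\cI$. At $u=m=0$, $\xi\to0$ one has $\overline\G=\cI$. This proves Eq.~(\ref{main}) at $\tilde\Phi^*=\omega^*=0$. Eq.~(\ref{allgauges}) also allows one to extract $\cI$ from a calculation in any background gauge of the family~(\ref{family}).

\subsection{The antifield-dependent sector}

We return to the gauge~(\ref{tree}), and call $c,\bar c$ the fluctuations of $\omega,\bar\omega$. The quadratic part of $\G^{(0)}$ contains the additional terms
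\begin{align}
\bar c\,\big[\cM c+\cF(\omega\zeta)\big]+\tilde\Phi^*(c\zeta)+\frac12\omega^*[c,c].
\end{align}
Integration over $\bar c$ and $c$ produces $\det\cM$ and sets $c=-\cM^{-1}\cF(\omega\zeta)$ in the last two vertices. Thus $c$ is an operator of order $-1$ acting on bosonic fluctuations.

Assign weight $-1$ to bosonic fluctuations, $-\frac12$ to fermionic ones and $-2$ to $c$. The order of each contraction is at most the sum of the weights at its ends. The two antifield vertices have weights at most $-\frac52$ and $-4$, so a loop with two or more of them has order at most $-5$. The divergence is therefore linear in the antifields, and we are left to show that
\begin{align}
\overline{\langle c\zeta\rangle}&=[\Delta,s]\Phi;&
\frac12\overline{\langle[c,c]\rangle}&=[\Delta,s]\omega.
\label{toshow}
\end{align}

The first relation is linear in $\omega$, which may then be treated as commuting. The expression $\Delta\Phi$ would be covariant if $u$, $m$ and $\xi$ transformed as tensors. The differences between those transformations and the actual BRST variations are
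\begin{align}
\hd u_\mu&=\partial_\mu\omega;& \hd m&=\omega m-m\omega;& \hd\xi&=\omega\xi-\xi\omega,
\end{align}
with $\omega$ a matrix in the appropriate representation. Hence $(s+\hd)\Delta\Phi=\omega\Delta\Phi$. Together with $\Delta(s\Phi)=R\Delta\omega+\omega\Delta\Phi$, this gives
\begin{align}
[\Delta,s]\Phi=R\Delta\omega+\hd(\Delta\Phi).
\label{comm}
\end{align}

On the other hand $\cF(\omega\zeta)=\omega\cF\zeta-\hd\cF\zeta$, so that
\begin{align}
c=\cM^{-1}\hd\cF\zeta-\cM^{-1}\omega\cF\zeta.
\label{csplit}
\end{align}
By Eq.~(\ref{pole1}), the first term contributes $\hd_{u,m}(\Delta\Phi)$ to $\overline{\langle c\zeta\rangle}$. By Eq.~(\ref{ward1}), the contraction of the second term with $\zeta^T$ is $-\cM^{-1}\omega\xi\cM^{-T}(R^T+W^TG)$. The part containing $W$ has order at most $-5$. The rest is given by Eq.~(\ref{pole2}) with $N=-\omega\xi$, for which
\begin{align}
N+N^T&=-\hd\xi;& \gamma^A_N&=-\ell f_{ABC}f_{BED}\,\omega^E\xi^{DC}=\Delta\omega^A.
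\end{align}
It contributes $R\Delta\omega+\Delta_{\hd\xi}\Phi$. The sum of the two contributions is Eq.~(\ref{comm}).

In the second relation of Eq.~(\ref{toshow}) the order is $-4$. Only the last term of Eq.~(\ref{csplit}) matters, and $\cF G\cF^T\simeq\xi$ by Eq.~(\ref{ward2}). The left-hand side is thus $\ell\,\xi^{AB}[T_A\omega,T_B\omega]$. Since $T_A$ is a derivation of the bracket, the right-hand side is
\begin{align}
[\omega,\Delta\omega]+\frac\ell2\,\xi^{AB}T_AT_B[\omega,\omega]=\ell\,\xi^{AB}[T_A\omega,T_B\omega].
\end{align}
This completes the proof of Theorem~\ref{thm}.

\section{Generalized field redefinitions}\label{sec.gfr}

\subsection{GFRs in the SMEFT}

Displaying $\bar\psi$ separately, the dimension 6 SMEFT is a special case of the Lagrangian
\begin{align}
&\frac12h_{IJ}D_\mu\phi^ID_\mu\phi^J+\frac14g_{AB}F^A_{\mu\nu}F^B_{\mu\nu}+\frac14\vartheta_{AB}F^A_{\mu\nu}\tilde F^B_{\mu\nu}
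+\frac13\big(c_{ABC}F^A_{\mu\nu}+\tilde c_{ABC}\tilde F^A_{\mu\nu}\big)F^B_{\nu\lambda}F^C_{\lambda\mu}\nonumber\\
&+\bar\psi\gamma_\mu\big(D_\mu+j_ID_\mu\phi^I\big)\psi+\frac12\bar\psi\gamma_{\mu\nu}d_A\psi\,F^A_{\mu\nu}+V(\phi,\psi,\bar\psi).
\end{align}
Here $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, the tensors $c,\tilde c$ are totally antisymmetric, and $h,g,\vartheta,j,d$ are arbitrary covariant functions of $\phi$.

The scalar block of $H_{\rm bb}$ is $p^2h$. Let $\Pi$ be the transverse projector and $Z^{BC}_{\mu\nu}=c_{ABC}F^A_{\mu\nu}+\tilde c_{ABC}\tilde F^A_{\mu\nu}$. The vector block is $p^2\Pi(g+2Z)\Pi$, and $\vartheta$ drops out. Since $\langle\Pi\rangle_{S^3}=\frac34$ and $\langle\Pi Z\Pi\rangle_{S^3}=\frac12Z$,
\begin{align}
\cG^{C\mu,D\nu}=\frac34(g^{-1})^{CD}\delta_{\mu\nu}-(g^{-1}Z_{\mu\nu}g^{-1})^{CD}+O(Z^2).
\end{align}
For transverse $a$ one has $\gamma_{\mu\nu}p_\mu a_\nu=(\gamma\cdot p)(\gamma\cdot a)$. Therefore $H_{\rm ff}^{-1}H_{\rm fb}$ maps $(\eta,a)$ to $(j_I\eta^I+\gamma_\mu d_Aa^A_\mu)\psi$, and Eq.~(\ref{Delta}) becomes
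\begin{subequations}\label{smeft}
\begin{align}
\Delta\phi&=\ell\,\big(2T_Ah^{-1}m^A-\xi^{AB}T_AT_B\phi\big),\label{dphi}\\
\Delta A^A_\mu&=\ell f_{ABC}f_{BDE}\Big(2\cG^{C\mu,D\nu}+\frac12\xi^{CD}\delta_{\mu\nu}\Big)A^E_\nu,\\
\Delta\psi&=-\ell\,\xi^{AB}T_AT_B\psi-2\ell\,T_A\Big[(h^{-1}m^A)^Ij_I+f_{ADE}A^E_\nu\,\cG^{C\mu,D\nu}\gamma_\mu d_C\Big]\psi .
\end{align}
\end{subequations}
In a non-Abelian theory the operators $F^2\phi^2$, $F^3$ and $\psi^2F\phi$ thus require non-linear, non-covariant GFRs even in the Landau gauge.

For the Higgs doublet, write $H^\dagger H=\phi^2/2$ and let $\hat\phi$ be the real vector representing $iH$. In terms of the usual Warsaw coefficients, $h=1+c_1\phi\phi^T+c_2\hat\phi\hat\phi^T$ with $c_1=\frac12C_{HD}-2C_{H\square}$ and $c_2=\frac12C_{HD}$. Its inverse is $1-q_1\phi\phi^T-q_2\hat\phi\hat\phi^T$, where $q_i=c_i/(1+c_i\phi^2)$. The electroweak generators, with couplings $g_L$ and $g_Y$, satisfy
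\begin{align}
4\,(T_A\phi)(T_A\phi)^T=g_L^2(\phi^2-\phi\phi^T)+g_Y^2\hat\phi\hat\phi^T,
\end{align}
and the same relation with $\phi\leftrightarrow\hat\phi$. In the 't~Hooft gauge with $\xi^{AB}=\xi\delta^{AB}$ we find
\begin{align}
\Delta\phi=\frac{\ell\xi}{4}\Big[&(3g_L^2+g_Y^2)(\phi-2v)+2g_L^2(q_1+q_2)\phi^2\,v\nonumber\\
&-2(g_L^2q_1-g_Y^2q_2)(\phi\cdot v)\phi-2(g_L^2q_2-g_Y^2q_1)(\hat\phi\cdot v)\hat\phi\Big].
\end{align}
This is exact in all the Wilson coefficients of the Warsaw basis.

In the renormalizable limit, Eq.~(\ref{dphi}) gives the additional vev counterterm $-2\ell\xi\,T_AT_Av$, in agreement with~\cite{SSV}. With $f_{ACD}f_{BCD}=C_A\delta_{AB}$ one also recovers the Yang-Mills values $\Delta A_\mu=\frac\ell2(3+\xi)C_AA_\mu$ and $\Delta\omega=\ell\xi C_A\omega$.

\subsection{GFRs in the Abelian Higgs-Kibble model}

Now $\phi=(v+\sigma,\chi)$ and $T\phi=e(-\chi,v+\sigma)$. Let $\rho=|\phi|$ and $\varphi=(\rho^2-v^2)/2$. The model of~\cite{BQ3} has
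\begin{align}
h&=h_\theta+\frac{z}{v^2}\phi\phi^T;& h_\theta&=1+\frac{g_1\varphi}{\Lambda^2};&
g&=1-\frac{4g_2\varphi}{\Lambda^2};& V&=\frac{M^2\varphi^2}{2v^2}-\frac{g_3\varphi^3}{6\Lambda^2}.
\label{BQmodel}
\end{align}
The radial eigenvalue of $h$ is $h_\rho=h_\theta+z\rho^2/v^2$. We have $\Delta A_\mu=\Delta\omega=0$, and in the 't~Hooft gauge $\Delta\phi={\cal P}\,(\sigma,\chi)+{\cal Q}\,\phi$ with
\begin{align}
{\cal P}&=\frac{2\ell\xi e^2}{h_\rho};&
{\cal Q}&=\ell\xi e^2\Big[1-2\,\frac{h_\theta+z(1+\sigma/v)}{h_\theta h_\rho}\Big].
\label{PQ}
\end{align}

These functions can be compared with the fourteen Taylor coefficients in Eq.~(5.13) of~\cite{BQ3}, where the source $T_1$ stands for $h_\theta-1$. A gauge invariant term in ${\cal Q}$ can always be moved to $\cI$, and Ref.~\cite{BQ3} keeps such a term, ${\cal Q}_L=\ell e^2+\dots$, in the Landau gauge. Eq.~(\ref{PQ}) at $\xi=1$ must therefore be compared with the difference between their Feynman and Landau values.

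Expanding ${\cal P}$ reproduces $\rho_0,\dots,\rho_3$ and $\rho_{0T}$. Expanding ${\cal Q}$ reproduces $\tilde\rho_0,\dots,\tilde\rho_4$, $\tilde\rho_{0T}$ and $\tilde\rho_{0TT}$. The two remaining entries, $\tilde\rho_{1T}$ and $\tilde\rho_{3T}$, exceed ours by the corresponding coefficients of the single term $4\ell e^2z(2+z)T_1\varphi/[v^2(1+z)^2]$, which is gauge invariant and can be assigned to $\cI$.

\section{Renormalization of gauge invariant operators}\label{sec.gi}

We now compute $\cI$ for the HK model with arbitrary invariant functions $h$, $g$ and $V$. Let $\theta$ be the phase of $\phi$ and $r$ the geodesic distance from $\phi=0$, so that $h=\mathrm{d}r^2+f(r)^2\mathrm{d}\theta^2$. Primes denote $r$-derivatives. For Eq.~(\ref{BQmodel}), $f^2=h_\theta\rho^2$ and $\rho'=h_\rho^{-1/2}$. The quantum fields are still $\sigma$ and $\chi$. Define
\begin{align}
P_\mu&=\partial_\mu r;& J_\mu&=f(\partial_\mu\theta-eA_\mu);& \hF_{\mu\nu}&=\sqrt g\,F_{\mu\nu};& w&=\tfrac12\ln g,\nonumber\\
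k&=f'/f;& \cK&=-f''/f;& M_V&=ef/\sqrt g;& y&=w',
\end{align}
and $B_{\mu\nu}=y\hF_{\mu\nu}$. The Lagrangian is $\frac12(P^2+J^2)+\frac14\hF^2+V$, and the scalar equations of motion are
\begin{align}
E_1&=\frac{\delta S}{\delta r}=-\partial\cdot P+kJ^2+V'+\frac y2\hF^2;&
E_2&=\frac1f\frac{\delta S}{\delta\theta}=-\partial\cdot J-kP\cdot J.
\end{align}

In Appendix~\ref{app.fl} we evaluate Eq.~(\ref{allgauges}) in a gauge where the fluctuation operator is of Laplace type. Without using the equations of motion, we obtain
\begin{align}
\cI&=-\ell\dx\Big(\cA-\frac{e^2\rho}{g\rho'}E_1\Big),\nonumber\\
\cA&=\frac12\big(X_{11}^2+X_{22}^2+X_{\mu\nu}^2\big)+X_{12}^2+X_{1\nu}^2+X_{2\nu}^2-U^2+\frac1{12}\tr\Omega_{\mu\nu}^2 .
\label{I}
\end{align}
The labels $1,2$ refer to the radial and angular scalar modes, $U=M_V^2+y^2P^2+\square w$, and
\begin{subequations}\label{X}
\begin{align}
X_{11}&=V''-\cK J^2+\frac{y'}2\hF^2-\frac{\rho''}{\rho'}E_1,\\
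X_{22}&=kV'+M_V^2-\cK P^2+\frac{ky}2\hF^2+\Big(\frac{\rho}{\rho'f^2}-k\Big)E_1,\\
X_{12}&=\cK\,P\cdot J+\Big(k-\frac{\rho'}\rho\Big)E_2,\\
X_{1\nu}&=-2kM_VJ_\nu-(\partial_\mu+2yP_\mu)B_{\mu\nu},\\
X_{2\nu}&=2(k-y)M_VP_\nu-kJ_\mu B_{\mu\nu},\\
X_{\mu\nu}&=U\delta_{\mu\nu}-2\partial_\mu\partial_\nu w-B_{\lambda\mu}B_{\lambda\nu}.
\end{align}
With $[\mu\nu]=\mu\nu-\nu\mu$, the last term of $\cA$ is given by
\begin{align}
-\frac12\tr\Omega^2_{\mu\nu}={}&\big(\cK P_{[\mu}J_{\nu]}+kM_V\hF_{\mu\nu}\big)^2+\big(\partial_{[\mu}B_{\nu]\lambda}\big)^2\nonumber\\
&+k^2\big(J_{[\mu}B_{\nu]\lambda}\big)^2+\frac12\big(B_{\lambda[\mu}B_{\nu]\tau}\big)^2 .
\end{align}
\end{subequations}
Eqs.~(\ref{main}), (\ref{dphi}) and~(\ref{I}) give every one-loop divergence of the model, for any number of legs and any $\xi$.

As a check, take Eq.~(\ref{BQmodel}) at $\sigma=\chi=0$ and keep the terms quadratic in $A_\mu$. Moving ${\cal Q}_L$ out of $\cI$ cancels the last term in the first line of Eq.~(\ref{I}). Set $\gamma_i=g_iv^2/\Lambda^2$ and $M_A=ev$. At the vacuum $\rho'^2=1/(1+z)$, $k=(1+\gamma_1/2)\rho'/v$ and $y=-2\gamma_2\rho'/v$. Projecting on the Minkowski operators of~\cite{BQ3}, we find
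\begin{subequations}\label{check}
\begin{align}
\tilde\lambda_4&=-\frac{\ell}{v^2}\Big\{\frac{\gamma_1(6-\gamma_1)}{2(1+z)^2}M^2+\Big[2+\gamma_1+\frac{3(2+\gamma_1)^2}{2(1+z)}\Big]M_A^2\Big\},\\
\tilde\lambda_5&=\frac\ell3\Big(k-\frac{\rho'}{\rho}\Big)^2=\frac{\ell\gamma_1^2}{12v^2(1+z)};\qquad
\tilde\lambda_9=-\frac{2\ell}3y^2=-\frac{8\ell\gamma_2^2}{3v^2(1+z)},\\
\tilde\lambda_8+\frac{M_A^2}2\tilde\lambda_5&=-\frac{\ell}{v^2}\Big\{\frac{\gamma_2(1+4\gamma_2)}{(1+z)^2}M^2+\Big[\gamma_2+\frac{48\gamma_2(2+\gamma_1+2\gamma_2)+(2+\gamma_1)^2}{24(1+z)}\Big]M_A^2\Big\}.
\end{align}
\end{subequations}
Here $\tilde\lambda_4,\tilde\lambda_5,\tilde\lambda_8,\tilde\lambda_9$ multiply operators of the type $\phi^2D^2$, $\phi^2D^4$, $F^2$ and $(\partial F)^2$. They are the four target theory coefficients reported in~\cite{BQ3} without linearization, and all four agree exactly.\footnote{Eq.~(\ref{I}) also contains the dimension 6 operator $(T\phi\cdot D_\nu\phi)\,\partial_\mu F_{\mu\nu}$, which is not in the list of~\cite{BQ3}. In the gauge field two-point function it cannot be told apart from $F^2$, and its contribution is included in the value of $\tilde\lambda_8$ above.}

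The absence of $g_1$ from $\tilde\lambda_9$, and of $g_2$ from $\tilde\lambda_4$ and $\tilde\lambda_5$, appeared accidental in~\cite{BQ3}. These zeros follow from the structure of Eq.~(\ref{X}). The coefficient of $(\partial F)^2$ involves the scalar metric only through $h_\rho$, and the terms with $P_\mu=F_{\mu\nu}=0$ involve $g$ but none of its derivatives. Since $g_1$ and $g_2$ multiply $\varphi$, they change neither $h_\rho$ nor $g$ at the vacuum. The same zeros therefore occur if $\varphi$ is replaced in these operators by any function of $\varphi$ vanishing there.

\section{$\beta$ functions and one-loop mixing}\label{sec.beta}

Physical $\beta$ functions are obtained by removing from $\cI$ the terms that vanish on-shell. This part of the result is in principle contained in the master formula of~\cite{HJM}, which was expanded there to dimension 8. We give it explicitly at all dimensions. Let $\approx$ denote equality up to total derivatives and equations of motion, and let $t_{\mu\nu}=\hF_{\mu\lambda}\hF_{\nu\lambda}-\frac14\delta_{\mu\nu}\hF^2$. Appendix~\ref{app.red} gives
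\begin{align}
\cA\approx a_V+a_PP^2+(a_J+C)J^2+\Big(a_F+\frac C2\Big)\hF^2+\cA_4,
\label{onshell}
\end{align}
where
\begin{subequations}\label{as}
\begin{align}
a_V&=\tfrac12V''^2+\tfrac12(kV'+M_V^2)^2+M_V^4+y^2V'^2,\\
a_P&=-\cK(kV'+M_V^2)+2yy'V'+M_V^2\big[4(k-y)^2+2y^2\big],\\
a_J&=-\cK V''+2ky^2V'+M_V^2\big(4k^2-4ky+\tfrac23y^2\big),\\
a_F&=\tfrac12y'V''+\tfrac12y(k^2+y^2)V'+M_V^2\big(\tfrac12ky-y^2-\tfrac16k^2\big),\\
C&=\int_0^r\!\mathrm{d}r\,M_V^2\big[4k(y'+ky)-\tfrac43yy'-\tfrac23y^3-\tfrac23k\cK\big].
\end{align}
\end{subequations}
The four-derivative operators are
\begin{align}
\cA_4={}&\cK^2\big[\tfrac12(P^2)^2+\tfrac12(J^2)^2-\tfrac13P^2J^2+\tfrac43(P\cdot J)^2\big]+(y'P^2+kyJ^2)^2+y^4(P^2)^2\nonumber\\
&+\big[\big(\tfrac56y^2y'-\tfrac12ky\cK\big)P^2+\tfrac12\big(ky^3-y'\cK\big)J^2\big]\hF^2\nonumber\\
&+\tfrac43\big[(y'^2+y^4)P_\mu P_\nu+k^2y^2J_\mu J_\nu\big]t_{\mu\nu}+\tfrac18(y'^2+k^2y^2)(\hF^2)^2+\tfrac23y^4t_{\mu\nu}^2 .
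\label{A4}
\end{align}

The counterterm is $\ell\cA$. With $\beta=16\pi^2\,\mathrm{d}/\mathrm{d}\ln\mu$, the $\beta$ function of the Lagrangian is thus Eq.~(\ref{onshell}), and Eq.~(\ref{A4}) gives directly those of the induced four-derivative couplings. Keeping the radial field canonical requires shifting $r$ by $\delta r=\int_0^ra_P\,\mathrm{d}r$. Hence
\begin{align}
\beta_V&=a_V-V'\delta r;& \beta_f&=f(a_J+C)-f'\delta r;& \beta_w&=2a_F+C-y\,\delta r .
\label{beta}
\end{align}
These are exact in all the couplings contained in $V$, $f$ and $g$. For $f=r$, $w=0$ and $V=V_0=\frac\lambda4(r^2-v^2)^2$ they give the scalar QED values $\beta_e=e^3/3$ and $\beta_\lambda=20\lambda^2-12e^2\lambda+6e^4$.

The mixing matrix at every dimension follows by linearizing around this point, with $f=r+\delta f$ and $\delta f=O(r^3)$:
\begin{subequations}
\begin{align}
\delta\beta_f&=V_0''\,\delta f''-\int_0^r\!\mathrm{d}r\,\frac{V_0'}{r^2}\,\delta f''+e^2\Big(\frac{11}3r\,\delta f'-3\,\delta f\Big),\\
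\delta\beta_w&=V_0''\,w''+\frac{V_0'}{r^2}\,w'+e^2\Big(rw'+\frac23w\Big).
\end{align}
\end{subequations}
In the first equation $w$ cancels, because both $r(a_J+C)$ and $\delta r$ change by $-8e^2rw$. In the second $\delta f$ cancels, because $2a_F$ and $C$ change by $\mp\frac23e^2\delta f'$. A change of $V$ enters neither. Thus the towers $\phi^{2n}D^2$ and $\phi^{2n}F^2$ do not mix with each other, and $\phi^{2n}$ mixes into neither. This is the pattern predicted by the helicity rules of~\cite{CS}, here with all mass effects included.

\section{Conclusions}\label{sec.concl}

We have determined the one-loop GFRs of every theory of the form~(\ref{class}), in all $R_\xi$ gauges and to all orders in the fields and couplings. They depend on the action only through the matrix $\cG$. For the SMEFT they are given by Eq.~(\ref{smeft}) and by the linear redefinition of the ghosts. Together with background gauge divergences such as those of~\cite{FOS}, from which Eq.~(\ref{allgauges}) extracts $\cI$, they complete at one loop the off-shell renormalization proposed in~\cite{BQ3}. For the HK model we have also obtained $\cI$ and the $\beta$ functions at all dimensions.

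The result has two limits. Operators outside Eq.~(\ref{class}), for instance those with second derivatives of the fields, raise the order of the propagator. Eq.~(\ref{var}) then remains valid, but its last term can diverge and subleading terms of $G$ are needed. Moreover, we make no statement beyond one loop. The counterterms found here are those needed to subtract the one-loop subdivergences of a two-loop calculation in an $R_\xi$ gauge.

\appendix

\section{Functional identities}\label{app.id}

Gauge invariance states that $E\cdot R\alpha=0$ for all $\Phi$. The derivative of $R\alpha$ along $\zeta$ is $\alpha\zeta$, so differentiating gives $HR=-W$. Then $G^{-1}R=-W+\cF^T\xi^{-1}\cM$, that is,
\begin{align}
G\cF^T=(R+GW)\cM^{-1}\xi .
\label{ward1}
\end{align}
Multiplying by $\cF$ and using the transpose of the same identity,
\begin{align}
\cF G\cF^T=\xi+\xi\cM^{-T}\big(R^TW+W^TGW\big)\cM^{-1}\xi.
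\label{ward2}
\end{align}
Transposition is graded when fermions are present. The traces below run over adjoint indices and carry no additional signs.

The variation of Eq.~(\ref{oneloop}) is
\begin{align}
\delta\G=\Tr\big[\delta\cF\,(G\cF^T\xi^{-1}-R\cM^{-1})\big]-\frac12\Tr\big[\delta\xi\,\xi^{-1}\cF G\cF^T\xi^{-1}\big].
\end{align}
We insert Eqs.~(\ref{ward1}) and~(\ref{ward2}) and drop $\Tr\xi^{-1}\delta\xi$, which vanishes in dimensional regularization:
\begin{align}
\delta\G=\Tr\big[\delta\cF\,GW\cM^{-1}\big]-\frac12\Tr\big[\delta\xi\,\cM^{-T}(R^TW+W^TGW)\cM^{-1}\big].
\end{align}
By the definition of $W$ this is Eq.~(\ref{var}). Identities of this type go back to~\cite{DKN,BV}.

\section{Ghost propagators at coincident points}\label{app.prop}

The operator $\cM^{-1}N\cM^{-T}$ has leading term $N/p^4$, so $\overline{\langle\alpha\beta^T\rangle}_N=2\ell N$. On the matter fields $\alpha R\beta$ acts as $\alpha^A\beta^BT_AT_B$, whose pole is
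\begin{align}
2\ell N^{AB}T_AT_B=\gamma_N^CT_C+\ell(N+N^T)^{AB}T_AT_B .
\end{align}
This is Eq.~(\ref{pole2}) for $\phi$ and $\psi$.

For the gauge field we need $\langle\alpha(D_\mu\beta)^T\rangle_N$, which is linearly divergent. Its pole is linear in $A_\mu$, $u_\mu$ and $\partial_\mu N$. It is covariant when $u,m,N$ transform as tensors, so we may compute it at $A_\mu=0$.

At $u=0$, with $G_0$ the free scalar propagator, the relevant term is
\begin{align}
\int\!\mathrm{d}^4x'\,G_0(x-x')N(x')\,\partial_\mu G_0(x-x')=\frac12\partial_\mu\!\int\!\mathrm{d}^4x'\,G_0^2(x-x')N(x'),
\end{align}
with pole $\ell\,\partial_\mu N$. For constant $u$ and $N$ one has $\cM^{-1}=1/p^2-iu\cdot p/p^4+\dots$, and we need
\begin{align}
\int\!\frac{\mathrm{d}^{4-\epsilon}p}{(2\pi)^{4-\epsilon}}\,(-ip_\mu)\Big(\frac1{p^2}-\frac{iu\cdot p}{p^4}\Big)N\Big(\frac1{p^2}+\frac{iu^T\!\cdot p}{p^4}\Big),
\end{align}
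with UV pole $\frac\ell2(Nu_\mu^T-u_\mu N)$. Altogether
\begin{align}
\overline{\langle\alpha(D_\mu\beta)^T\rangle}_N=\ell D_\mu N+\frac\ell2\big(Nu_\mu^T-u_\mu N\big).
\end{align}
Contraction with $f_{ABC}$ gives $D_\mu\gamma^A_N-\frac\ell2f_{ABC}[u_\mu(N+N^T)]^{BC}$, which is Eq.~(\ref{pole2}) for $A_\mu$.

\section{The fluctuation operator of the HK model}\label{app.fl}

Let $\eta_1,\eta_2$ be the orthonormal radial and angular components of $\eta$, and $\hat a_\mu=\sqrt g\,a_\mu$. Following~\cite{HJM}, we choose in Eq.~(\ref{family})
\begin{align}
\cF\zeta&=\frac1g\big[-\partial_\mu(ga_\mu)+ef\eta_2\big];& \xi&=\frac1g .
\end{align}
Here $m=hT\phi/g$. Eq.~(\ref{dphi}) gives $\Delta\phi=-\ell e^2\phi/g$, so that $E\cdot\Delta\Phi=-\ell\int e^2\rho E_1/(g\rho')$. By Eq.~(\ref{allgauges}), it remains to show that $\overline\G=-\ell\int\cA$ in this gauge.

Expanding the action and integrating by parts, the density of $\zeta^TG^{-1}\zeta$ is
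\begin{align}
&(\partial_\mu\eta_1-kJ_\mu\eta_2)^2+(\partial_\mu\eta_2+kJ_\mu\eta_1)^2-\cK(J_\mu\eta_1-P_\mu\eta_2)^2+\Sigma_{ab}\eta_a\eta_b\nonumber\\
&+\big[V''+\big(\tfrac12y'+y^2\big)\hF^2\big]\eta_1^2+\big[kV'+\tfrac12ky\hF^2+M_V^2\big]\eta_2^2\nonumber\\
&+(\partial_\mu\hat a_\nu)^2+(U\delta_{\mu\nu}-2\partial_\mu\partial_\nu w)\hat a_\mu\hat a_\nu\nonumber\\
&-4M_V\hat a_\mu\big[kJ_\mu\eta_1-(k-y)P_\mu\eta_2\big]+4\eta_1B_{\mu\nu}(\partial_\mu-yP_\mu)\hat a_\nu .
\label{quad}
\end{align}
The gauge fixing has cancelled the term $2ef\eta_2\,\partial\cdot a$.

The matrix $\Sigma$ is the difference between the Hessian in the fields $\sigma,\chi$ and the covariant Hessian. It equals the difference between the connections of $h$ and of the flat metric $\rho'^2\mathrm{d}r^2+\rho^2\mathrm{d}\theta^2$, contracted with the equations of motion. The symbols $(\G^r_{rr},\G^r_{\theta\theta},\G^\theta_{r\theta})$ are $(0,-ff',k)$ for the former and $(\rho''/\rho',-\rho/\rho',\rho'/\rho)$ for the latter. This gives the terms proportional to $E_{1,2}$ in Eq.~(\ref{X}).

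Next we write
\begin{align}
4\eta_1B_{\mu\nu}\partial_\mu\hat a_\nu\to2B_{\mu\nu}(\eta_1\partial_\mu\hat a_\nu-\hat a_\nu\partial_\mu\eta_1)-2(\partial_\mu B_{\mu\nu})\eta_1\hat a_\nu .
\end{align}
All terms with one derivative are then generated by an antisymmetric connection ${\cal N}_\mu$, with $({\cal N}_\mu)_{21}=kJ_\mu$ and $({\cal N}_\mu)_{\nu1}=B_{\mu\nu}$. Completing the square adds $-B^2$, $-kJ_\mu B_{\mu\nu}$ and $-B_{\lambda\mu}B_{\lambda\nu}$ to the entries $11$, $2\nu$ and $\mu\nu$. The operator becomes $-(\partial+{\cal N})^2+X$, with $X$ as in Eq.~(\ref{X}).

The curvature $\Omega_{\mu\nu}=\partial_{[\mu}{\cal N}_{\nu]}+[{\cal N}_\mu,{\cal N}_\nu]$ has components $21$, $\lambda1$, $\lambda2$ and $\lambda\tau$. They give the four squares in the last of Eqs.~(\ref{X}), once one uses
\begin{align}
\partial_{[\mu}J_{\nu]}=kP_{[\mu}J_{\nu]}-M_V\hF_{\mu\nu}.
\label{curlJ}
\end{align}
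The ghost operator is $g^{1/2}\cM g^{-1/2}=-\square+U$.

By 't~Hooft's formula~\cite{tH}, the pole of $\frac12\Tr\ln[-(\partial+{\cal N})^2+X]$ is $-\ell\int\tr(\frac12X^2+\frac1{12}\Omega^2)$. Adding the ghosts with weight $-2$ gives $\overline\G=-\ell\int\cA$.

\section{On-shell reduction}\label{app.red}

Write $(P\hF)_\nu=P_\mu\hF_{\mu\nu}$, ${\cal O}=(P\hF)\cdot J$ and $PtP=P_\mu t_{\mu\nu}P_\nu$. Then $(P\hF)^2=PtP+\frac14P^2\hF^2$, and similarly for $J$. The equations of motion and the Bianchi identity give
\begin{align}
\partial_\mu\hF_{\mu\nu}&\approx-y(P\hF)_\nu-M_VJ_\nu;\qquad
\partial_\mu t_{\mu\nu}\approx-M_V\hF_{\nu\lambda}J_\lambda-\frac y2P_\nu\hF^2,\nonumber\\
\square w&\approx y'P^2+kyJ^2+yV'+\frac{y^2}2\hF^2 .
\label{eoms}
\end{align}
In $X_{11}$, $X_{22}$ and $X_{12}$ we drop $E_{1,2}$, while $X_{2\nu}$ needs no reduction. Three terms remain.

\begin{itemize}
\item From $\partial_\mu B_{\mu\nu}\approx(y'-y^2)(P\hF)_\nu-yM_VJ_\nu$ we get
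\begin{align}
X_{1\nu}\approx-(2k-y)M_VJ_\nu-(y'+y^2)(P\hF)_\nu .
\end{align}

\item Let $U_0=M_V^2+y^2P^2$. Integrating by parts $(\partial_\mu\partial_\nu w)^2$ and $2y^2t_{\mu\nu}\partial_\mu\partial_\nu w$,
\begin{align}
\frac12X_{\mu\nu}^2-U^2\approx{}&U_0^2+(\square w)^2-y^2\Big(U_0+\frac12\square w\Big)\hF^2-4y^2y'\,PtP\nonumber\\
&+2y^3M_V{\cal O}+y^4P^2\hF^2+\frac{y^4}2\Big[t_{\mu\nu}^2+\frac14(\hF^2)^2\Big].
\end{align}

\item Let $\mathrm{d}B$ be the cyclic sum of $\partial_\lambda B_{\mu\nu}$. By the Bianchi identity it equals $y'+y^2$ times the cyclic sum of $P_\lambda\hF_{\mu\nu}$. Up to a total derivative, $(\partial_{[\mu}B_{\nu]\lambda})^2=\frac23(\mathrm{d}B)^2+2(\partial_\mu B_{\mu\nu})^2$. Hence
\begin{align}
-\frac12\tr\Omega^2\approx{}&2\cK^2\big[P^2J^2-(P\cdot J)^2\big]+4k\cK M_V{\cal O}+k^2M_V^2\hF^2\nonumber\\
&+(y'+y^2)^2\big(P^2\hF^2-4PtP\big)+2\big[(y'-y^2)P\hF-yM_VJ\big]^2\nonumber\\
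&+k^2y^2\Big(\frac32J^2\hF^2-2JtJ\Big)+y^4\Big[\frac34(\hF^2)^2-t_{\mu\nu}^2\Big].
\end{align}
\end{itemize}

Inserting these in Eq.~(\ref{I}) and collecting terms,
\begin{align}
\cA\approx a_V+a_PP^2+a_JJ^2+a_F\hF^2+\frac{C'}{M_V}{\cal O}+\cA_4,
\end{align}
with the coefficients of Eqs.~(\ref{as}) and~(\ref{A4}). Finally, multiply the first of Eqs.~(\ref{eoms}) by $CJ_\nu/M_V$ and integrate by parts. Eq.~(\ref{curlJ}) and $M_V'=(k-y)M_V$ give
\begin{align}
\frac{C'}{M_V}{\cal O}\approx C\Big(J^2+\frac12\hF^2\Big),
\end{align}
which yields Eq.~(\ref{onshell}). The integration constant in $C$ is chosen so that the scalar metric stays smooth at $\phi=0$.

\end{document}
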